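\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BI}{{\mathbb{I}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\Disc}{{\mathcal D}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\HH}{{\mathsf{H}}}
\newcommand{\qq}{{\mathsf{q}}}
\newcommand{\DT}{{\mathsf{DT}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
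\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{The equivariant Igusa cusp form formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a finite group $G$ acts symplectically on a K3 surface $S$. The reduced Donaldson--Thomas invariants of the product of $S$ with an elliptic curve are then dimensions of virtual representations of $G$. We determine these representations in every invariant curve class with non-zero K3 component. In equivariantly primitive classes the character at $g\in G$ is a Fourier coefficient of $-1/\Phi_g$, where $\Phi_g$ is the Borcherds lift of the $g$-twined elliptic genus of $S$. This proves a curve counting version of the twined dyon formula of Sen and Cheng. The case $g=1$ is the Igusa cusp form theorem of Oberdieck and Pixton.

We count invariant curves by a noncommutative deformation of the orbifold $[S/\langle g\rangle]$, and we identify the result with $-1/\Phi_g$ through an identity for theta series of genus $2$.
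\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Overview}
Fix a complex projective K3 surface $S$ and an elliptic curve $E$, and put
\[ X=S\times E. \]
The Igusa cusp form conjecture of Oberdieck and Pandharipande \cite{OPa}, proven by Oberdieck and Pixton \cite[Thm.~1]{OPi}, identifies the curve counts of $X$ in classes primitive in $S$ with the Fourier coefficients of $-1/\chi_{10}$. Oberdieck \cite{O2} later obtained the Donaldson--Thomas invariants of the imprimitive classes from a multiple cover formula; for the Gromov--Witten side see \cite{OPa2}. As numbers, the Donaldson--Thomas curve counts of $X$ are therefore known.

When a finite group $G$ acts symplectically on $S$, each of these numbers is the dimension of a virtual representation. Arguments in string theory by Sen \cite{Se} and Cheng \cite{Ch} predict that the trace of $g\in G$ is governed by a Siegel modular form $\Phi_g$ which generalizes $\Phi_1=\chi_{10}$. We compute the representations in all classes and prove this prediction. There are two steps:
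\begin{itemize}
\item[(i)] a formula for the virtual number of $g$-invariant curves in $X$ in each equivariant $K$-theory class (Section~\ref{sec:curves}),
\item[(ii)] an identity between $\Phi_g$, $\chi_{10}$ and the genus $2$ theta series of a lattice attached to $g$ (Sections~\ref{sec:theta} and~\ref{sec:proof}).
\end{itemize}
The numerical formula is an input to (i), and we do not reprove it.

\subsection{The Igusa cusp form formula}
Let $\beta\in H^2(S,\BZ)$ be a non-zero effective class, let $d\geq0$ and $n\in\BZ$. Let
\[ \HH=\mathrm{Hilb}^n(X,(\beta,d)) \]
be the Hilbert scheme of one-dimensional subschemes of class $\beta+d[E]$ and Euler characteristic $n$. It has a reduced obstruction theory of virtual dimension $1$. The reduced class is pulled back from a $0$-cycle on the quotient $\HH/E$ by translations, and $\DT_{n,\beta,d}$ is the degree of this cycle \cite{O1}.

We write $e(x)=e^{2\pi ix}$ and use the coordinates
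\[
\Omega=\begin{pmatrix}\tau&z\\ z&\tilde\tau\end{pmatrix},\qquad p=e(z),\quad q=e(\tau),\quad \tilde q=e(\tilde\tau)
\]
on the Siegel upper half space. The symbol $[F]_{n,l,m}$ stands for the coefficient of $p^nq^l\tilde q^m$ in the Fourier expansion of $F$ where $\mathrm{Im}\,z>0$ is fixed and $\mathrm{Im}\,\tau,\mathrm{Im}\,\tilde\tau\gg0$. The known formula is
\begin{equation}\label{eq:igusa}
(-1)^n\,\DT_{n,\beta,d}=\sum_{k\mid(n,\beta)}\frac1k\left[-\frac1{\chi_{10}}\right]_{\frac nk,\ \frac{\beta^2}{2k^2},\ d-1}.
\end{equation}
For primitive $\beta$ this is \cite[Thm.~1]{OPi}, transported by the correspondences with stable pairs \cite{OPa,O1}. The general case is proven in \cite{O2}.

\subsection{Equivariant invariants}\label{sec:def}
Let $G$ be a finite group of automorphisms of $S$ which preserve the symplectic form and the class $\beta$. It acts on $\HH$, and the reduced virtual structure sheaf $\CO^{\red}$ is $G$-equivariant.

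We cut down the translation orbits with a $G$-invariant ample line bundle $A$ on $S$. The morphism
\[
\mathsf a_A:\HH\to\Pic^{A\cdot\beta}(E),\qquad
I\mapsto\det R\pi_{E*}(I\otimes A^{-1})\otimes(\det R\pi_{E*}I)^{-1}
\]
is $G$-invariant and has degree $(A\cdot\beta)^2$ on orbits. Let $\BI$ be the universal ideal sheaf. The equivariant line bundle
\[ \CL=\det\RHom_S\big(\BI|_{S\times0},\,R\pi_{S*}\BI\big) \]
on $\HH$ takes the place of the square root of the virtual canonical bundle in \cite{NO}; see \eqref{eq:tangent} below. We set
\[
\DT^G_{n,\beta,d}=\frac1{(A\cdot\beta)^2}\,\chi\big(\HH,\ \CO^{\red}\otimes\CL\otimes\mathsf a_A^*[\CO_{\mathrm{pt}}]\big)\ \in R(G)\otimes\BQ,
\]
where $R(G)$ is the representation ring. By Proposition~\ref{prop:loc} this class is independent of $A$ and has dimension $\DT_{n,\beta,d}$.

\subsection{Twined Igusa cusp forms}
The equivariant elliptic genus of $S$ defines classes $\mathsf c(n)\in R(G)$ by
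\begin{multline*}
\sum_{l,k}\mathsf c(4l-k^2)\,q^lp^k\\
=p^{-1}\chi\Big(S,\ \bigotimes_{m\geq1}\Lambda_{-pq^{m-1}}\Omega_S\otimes\Lambda_{-p^{-1}q^m}T_S\otimes\Sym_{q^m}(\Omega_S\oplus T_S)\Big).
\end{multline*}
For example $\mathsf c(-1)=2$ and $\mathsf c(0)=H^{1,1}(S)$. For $g\in G$ let
\begin{equation}\label{eq:Phi}
\Phi_g=pq\tilde q\prod_{k,l,m}\det\big(1-g\,p^kq^l\tilde q^m\ \big|\ \mathsf c(4lm-k^2)\big).
\end{equation}
Here $k\in\BZ$ and $l,m\geq0$, with $k<0$ if $l=m=0$. Then $\Phi_1=\chi_{10}$.

Let $\dv_g(\beta)$ be the positive generator of $\beta\cdot H^2(S,\BZ)^g\subset\BZ$. For $g=1$ it is the divisibility of $\beta$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $g\in G$ and $\beta^2=2h-2$. If $n$ is prime to $\dv_g(\beta)$, then for every $d\geq0$
\[
(-1)^n\tr\big(g\,\big|\,\DT^G_{n,\beta,d}\big)=\left[-\frac1{\Phi_g}\right]_{n,\,h-1,\,d-1}.
\]
\end{thm}

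If $\dv_g(\beta)=1$ the condition on $n$ is empty, and
\[
\sum_{n,d}\tr\big(g\,\big|\,\DT^G_{n,\beta,d}\big)(-p)^n\tilde q^{\,d-1}
\]
is the coefficient of $q^{h-1}$ in $-1/\Phi_g$. For $g=1$ this is the Donaldson--Thomas form of \cite[Thm.~1]{OPi}. Since a representation is determined by its character, we obtain a product formula.

\begin{cor}\label{cor:rep}
If $n$ is prime to $\dv_g(\beta)$ for all $g\in G$, then
\[
(-1)^n\,\DT^G_{n,\beta,d}=\Big[-\frac1{pq\tilde q}\prod_{k,l,m}\Sym_{p^kq^l\tilde q^m}\mathsf c(4lm-k^2)\Big]_{n,\,h-1,\,d-1}.
\]
In particular $\DT^G_{n,\beta,d}$ lies in $R(G)$ and depends on $\beta$ only through $\beta^2$.
\end{cor}

Mukai \cite{Mu2} embeds $G$ in the Mathieu group $M_{24}$, and the classes $\mathsf c(n)$ are restrictions of the virtual modules of Mathieu moonshine \cite{CH,Ga}. So the curve counts in Corollary~\ref{cor:rep} are restrictions of virtual $M_{24}$-modules which depend on $(n,h,d)$ alone.

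\subsection{Arbitrary classes}
Let $g\in G$ have order $N\geq2$. Let $K$ and $\widetilde K$ be the ordinary and the $\langle g\rangle$-equivariant topological $K$-groups of $S$, each with its Euler form $\chi$. Let $\res:\widetilde K\to K$ forget the action. Then
\[ \Lambda=\ker(\res) \]
is an even positive definite lattice, whose form we write as $\lambda\cdot\mu$. Let $\Disc=\Lambda^*/\Lambda$. An invariant class $v\in K^g$ defines a coset $[v]\in\Disc$, the orthogonal projection of $\res^{-1}(v)$ to $\Lambda\otimes\BQ$; see Lemma~\ref{lem:lattice}. For $x=(x_1,x_2)\in\Disc^2$ let
\[
\Theta_x(\Omega)=\sum_{\lambda\in x_1,\ \mu\in x_2}p^{\lambda\cdot\mu}\,q^{\lambda^2/2}\,\tilde q^{\,\mu^2/2}.
\]
With $\pt\in K$ the class of a point, we attach to $(n,\beta,d)$ the classes
\[
v=[\CO_S]-d\,\pt,\qquad w\ \text{ of rank $0$ with } c_1(w)=\beta,\ \chi(w)=n.
\]

\begin{thm}\label{thm:all}
For every non-zero effective invariant $\beta$ and all $n$ and $d\geq 0$,
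\[
(-1)^n\tr\big(g\,\big|\,\DT^G_{n,\beta,d}\big)=\sum_{k\mid(n,\beta)}\frac1{kN}
\left[-\frac{\Theta_{(-[w/k],\,[v])}}{\chi_{10}}\right]_{\frac n{kN},\ \frac{\beta^2}{2k^2N},\ \frac{d-1}N}.
\]
\end{thm}

Together with \eqref{eq:igusa}, Theorem~\ref{thm:all} determines every $\DT^G_{n,\beta,d}$. The passage to the product \eqref{eq:Phi} is an identity of modular forms. Call $x\in\Disc^r$ \emph{free} if its entries generate a subgroup isomorphic to $(\BZ/N)^r$. Let $\pr_xF$ be the part of the Fourier series of $F$ whose exponents agree modulo $\BZ$ with those of $\Theta_x$.

\begin{thm}\label{thm:theta}
If $x\in\Disc^2$ is free, then
\[ \frac{\Theta_x(\Omega)}{\chi_{10}(\Omega)}=N\cdot\pr_x\frac1{\Phi_g(\Omega/N)}. \]
\end{thm}

For prime order the non-free classes also have a simple description. Let
\[
\eta_g(\tau)=q\prod_{m\geq1}\det\big(1-gq^m\,\big|\,H^*(S)\big),\qquad 2\kappa=\dim H^*(S)^g.
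\]
Let $\widetilde\Phi_g$ be the constant multiple of
\[
\tau^{2-\kappa}\,\Phi_g\left(\frac1N\begin{pmatrix}-1/\tau&z/\tau\\ z/\tau&\tilde\tau-z^2/\tau\end{pmatrix}\right)
\]
with leading term $(2\pi iz)^2\eta_g(\tau)\eta_g(\tilde\tau/N)$ at $z=0$. Up to normalization this is the Siegel form of the CHL model \cite{DJS,BO}.

\begin{cor}\label{cor:prime}
Let $N$ be prime, $(n,\beta)$ primitive and $\beta^2=2h-2$. Put $\varepsilon=1$ if $N$ divides both $n$ and $\dv_g(\beta)$, and $\varepsilon=0$ otherwise. Then
\[
(-1)^n\tr\big(g\,\big|\,\DT^G_{n,\beta,d}\big)=\left[-\frac1{\Phi_g}\right]_{n,\,h-1,\,d-1}
+\varepsilon\left[-\frac1{\widetilde\Phi_g}\right]_{\frac nN,\,\frac{h-1}N,\,\frac{d-1}N}.
\]
\end{cor}

\subsection{Comments}
1) The coprimality in Theorem~\ref{thm:main} cannot be dropped, even for primitive $\beta$. Let $g$ be translation by a $2$-torsion section of an elliptic K3 surface, and let $\beta$ be the sum of this section and the zero section. For $n=2$, $d=0$ we have $\HH=E\times E$ with $g$ exchanging the factors, and Proposition~\ref{prop:loc} gives the trace $-1$. The coefficient of $1/\Phi_g$ vanishes because $h=-1$.

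2) Equivariant curve counts on K3 surfaces were proposed in \cite{CDHK}. The closest mathematical results known to us concern the surface alone: the equivariant Yau--Zaslow formula of Zhan \cite{Zh}, and the count of invariant $0$-dimensional subschemes by Bryan and Gyenge \cite{BG}. Proposition~\ref{prop:genus1} extends a computation in \cite{BG}. The conjectures of Bryan and Oberdieck \cite{BO}, studied further in \cite{O3}, concern the numerical invariants of the free quotients $(S\times E)/\BZ_N$. We neither use nor prove them.

3) Step (i) is a crepant resolution statement. For Calabi--Yau orbifolds with $H^1(\CO)=0$ such results are proven by wall-crossing in \cite{BCR}. We argue by deformation, following the ideas of Crawley-Boevey--Holland \cite{CBH} and Van den Bergh \cite{VdB}. For $N=2$, relations between theta series, $\chi_{10}$ and $\Phi_g$ appear in the physics paper \cite{DG}. The averages in Section~\ref{sec:average} are a genus $2$ version of a standard lift to the Weil representation \cite{Sc}.

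4) We obtain no result for non-symplectic automorphisms. Their fixed loci in $\HH/E$ can have positive virtual dimension, and the quotient of $S$ is not resolved by a K3 surface.

\subsection{Plan of the paper}
Section~\ref{sec:K} describes the lattice $\Lambda$. In Section~\ref{sec:curves} we count invariant curves and prove Theorem~\ref{thm:all}. Section~\ref{sec:theta} treats the genus $1$ theta series and the Weil representation. Theorems~\ref{thm:theta} and~\ref{thm:main} and Corollary~\ref{cor:prime} are proven in Section~\ref{sec:proof}. The Appendix contains the facts about $\Phi_g$ which we use.

\section{Equivariant $K$-theory}\label{sec:K}
\subsection{Overview}
From now on $g$ has order $N\geq2$ and $\Gamma=\langle g\rangle$. We recall the classification of such automorphisms and the McKay correspondence, and then describe $\widetilde K$.

\subsection{Symplectic automorphisms}\label{sec:table}
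By \cite{Ni,Mu2} we have $N\leq8$. The quotient $\bar S=S/\Gamma$ has singular points of types $A_{m_i-1}$, and $g$ acts on $H^*(S,\BQ)$ like a permutation of $24$ letters. The data are as follows, with exponents denoting multiplicities.
\[
\begin{array}{c|ccccccc}
N&2&3&4&5&6&7&8\\ \hline
m_i&2^8&3^6&4^42^2&5^4&6^23^22^2&7^3&8^24^12^1\\
\text{cycle shape}&1^82^8&1^63^6&1^42^24^4&1^45^4&1^22^23^26^2&1^37^3&1^22^14^18^2\\
\kappa&8&6&5&4&4&3&3
\end{array}
\]
Let $\eta$ be the Dedekind function and $\Delta=\eta^{24}$. The table gives
\begin{equation}\label{eq:table}
\sum_i(m_i-1)=24-2\kappa,\qquad
\frac1{\eta_g(\tau/N)}=\frac1{\Delta(\tau)}\prod_i\frac{\eta(\tau)^{m_i}}{\eta(\tau/m_i)}.
\end{equation}
We also need the following fact from \cite{Ni}. Among the fixed points of an element of order $m$, all pairs $\{\zeta,\zeta^{-1}\}$ of primitive $m$-th roots of unity occur equally often as tangent eigenvalues.

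\subsection{The McKay correspondence}
The minimal resolution $f:Y\to\bar S$ is a K3 surface. By \cite{KV,BKR} there is an equivalence
\[ \mathsf M:D^b_\Gamma(S)\to D^b(Y), \]
linear over $\bar S$, which is descent over the smooth locus of $\bar S$. It takes vector bundles to vector bundles. The exceptional curves over the image of $s\in S$ correspond to the non-trivial characters of the stabilizer of $s$. For a vector bundle $V$, the degrees of $\mathsf M(V)$ on these curves are, up to a common sign, the multiplicities of these characters in $V|_s$.

The equivalence induces an isomorphism in topological $K$-theory which respects Euler forms \cite{BKR}. So $\widetilde K$ is an even unimodular lattice of rank $24$, and the odd equivariant $K$-group of $S$ vanishes.

\subsection{The lattice $\Lambda$}
Let $\hat g$ be the isometry of $\widetilde K$ given by tensoring with a faithful character of $\Gamma$. Let $Z\subset\widetilde K$ be the span of the classes of $0$-dimensional equivariant sheaves. We write $Q_\perp$ for the orthogonal projection of $Q\in\widetilde K$ to $\Lambda\otimes\BQ$. The group $\Disc$ carries the quadratic form $\qq(x)=\lambda^2/2\bmod\BZ$, where $\lambda\in x$, and the associated non-degenerate pairing $(x,y)\in\BQ/\BZ$.

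\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(a)] The lattice $\Lambda$ is even and positive definite of rank $24-2\kappa$, and
\begin{equation}\label{eq:split}
\chi(Q,P)=\tfrac1N\chi(\res Q,\res P)+Q_\perp\cdot P_\perp.
\end{equation}
\item[(b)] For $u\in K^g$ the map $Q\mapsto Q_\perp$ is a bijection from $\res^{-1}(u)$ onto a coset $[u]\in\Disc$. Every element of $\Disc$ arises in this way, and
\[ \qq([u])=-\tfrac1{2N}\chi(u,u),\qquad ([u],[u'])=-\tfrac1N\chi(u,u'). \]
In particular $N\Disc=0$ and $N\qq=0$.
\item[(c)] The isometry $\hat g$ preserves every coset in $\Disc$, and $\sum_{j=0}^{N-1}\hat g^j=0$ on $\Lambda^*$.
\item[(d)] The projection maps $Z$ onto a root lattice $R=\bigoplus_iA_{m_i-1}$. Its kernel is spanned by the class $\delta$ of a free orbit.
\item[(e)] If the rank of $u\in K^g$ is prime to $N$, then $\res^{-1}(u+\BZ\pt)$ is a union of $N$ cosets of $Z$. They are distinguished by the equivariant determinant and permuted transitively by $\hat g$. Moreover $|\Disc|=\prod_im_i$.
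\end{enumerate}
\end{lemma}

\begin{proof}
The group $K^g$ is generated by $\pt$ and by invariant topological line bundles. The class $\pt$ lifts to $\widetilde K$ because $g$ has a fixed point. The line bundles lift because $H^1(S,\BZ)=0$ and $H^3(\Gamma,\BZ)=0$. So $\res$ has image $K^g$, and $\Lambda$ has rank $24-2\kappa$.

Induction $\ind:K\to\widetilde K$ is adjoint to $\res$, and
\[ \res\circ\ind=\sum_jg^j,\qquad \ind\circ\res=\sum_j\hat g^j. \]
Hence $Q_\perp=Q-\frac1N\ind\res Q$, which gives \eqref{eq:split}. Since $\hat gQ-Q\in\Lambda$, (c) will follow from (b).

The simple equivariant sheaves on the $i$-th special orbit have the affine Cartan matrix of type $A_{m_i-1}$ as Euler form, and their classes sum to $\delta$. By \eqref{eq:split} the projection preserves the form on $Z$, and $\delta_\perp=0$. This proves (d). By \eqref{eq:table} the lattices $R$ and $\Lambda$ have the same rank, which completes (a). As $\Lambda$ is primitive in a unimodular lattice, the projection maps $\widetilde K$ onto $\Lambda^*$. Now (b) follows from \eqref{eq:split}.

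Let $Z'=\res^{-1}(\BZ\pt)$. It contains $Z$ with finite index, so it consists of algebraic classes by the Lefschetz theorem on $Y$. The determinant of a class in $Z'$ is a character of $\Gamma$. If this character is trivial, the restriction of the class to the smooth locus of $\bar S$ has rank $0$ and trivial determinant, and so is a combination of points. The class then lies in $Z$. For $Q$ of rank $r$, the determinant of $\hat gQ-Q$ is the $r$-th power of the faithful character. This proves $Z'/Z\cong\BZ/N$ and the claims on cosets in (e). Finally $Z'/(\Lambda+\BZ\delta)\cong\BZ/N$. So $R$ and $\Lambda$ have the same index in the projection of $Z'$, and hence the same discriminant.
\end{proof}

\section{Invariant curves}\label{sec:curves}
\subsection{Overview}
We localize the trace of $g$ to the fixed locus $\HH^g$. We then deform each part of $\HH^g$ to a Hilbert scheme of curves on the product of another K3 surface with $E$, where \eqref{eq:igusa} applies.

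\subsection{Reduced classes}\label{sec:reduced}
We recall the construction in the generality we need. Let $S'$ be a projective K3 surface. Let $M$ be a projective, translation invariant, open part of the moduli space of simple complexes without negative self-extensions on $S'\times E$. We assume that the complexes have rank $1$, trivial determinant, and curve class $(\beta',d')$ with $\beta'\neq0$.

The traceless Ext groups give a perfect obstruction theory of virtual dimension $0$ on $M$ \cite{HT}. The semiregularity map to $H^{1,3}(S'\times E)=\BC$ is Serre dual to the vector field of translations, so it is surjective. It annihilates all obstructions \cite{Pr}. Removing it gives the reduced obstruction theory, as is done for stable pairs in \cite{O1}.

The reduced theory is equivariant under translations. So $[M]^{\red}$ is pulled back from a $0$-cycle on the Deligne--Mumford stack $M/E$. We call its degree $\mathsf n(M)$. For any line bundle $A'$ on $S'$ with $A'\cdot\beta'\neq0$,
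\begin{equation}\label{eq:n}
\mathsf n(M)=\frac1{(A'\cdot\beta')^2}\int_{[M]^{\red}}\mathsf a_{A'}^*[\mathrm{pt}].
\end{equation}
The construction works relative to any base over which $\beta'$ stays algebraic. Hence $\mathsf n(M)$ is constant in projective families of such moduli spaces.

For $M=\HH$ the reduced theory is also $G$-equivariant, and $G$ acts trivially on $H^{1,3}(X)$. Its fixed part is an obstruction theory on $\HH^g$, and we define $\mathsf n$ in the same way for open and closed subschemes of $\HH^g$.

\subsection{Localization}
An invariant ideal sheaf $I\subset\CO_X$ has a canonical linearization. By the K\"unneth formula its equivariant topological class is
\begin{equation}\label{eq:class}
[I]=Q\boxtimes[\CO_E]-P\boxtimes[\CO_0],\qquad Q=[I|_{S\times0}],\quad P=-[R\pi_{S*}I].
\end{equation}
Here $Q$ has trivial equivariant determinant, so
\begin{equation}\label{eq:QP}
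\res Q=v,\qquad \res P=w,\qquad Q\in[\CO_S]+Z.
\end{equation}
For each pair $(Q,P)$ satisfying \eq:Q@placeholder
\end{document}
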